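\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ep}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Extensions of connective $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dadarlat and Pennig proved that the class of connective separable nuclear $C^*$-algebras is closed under extensions. We give an elementary proof of this theorem, based on an explicit formula involving the unilateral shift. The proof does not use KK-theory, Cuntz algebras, absorption or embedding theorems, or the case of split extensions. It requires only the quotient to be nuclear.
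\end{abstract}

\maketitle

\section{Introduction}

Connectivity was introduced by Dadarlat and Pennig in \cite{DP1}, where it is called property (QH). Roughly speaking, a separable $C^*$-algebra is connective if it has enough approximate representations that can be deformed to zero, see Definition~\ref{def:connective}. In the nuclear case this property characterizes the homotopy symmetric algebras of Dadarlat and Loring \cite{DL}, whose E-theory can be computed without suspensions \cite[Thm.~3.1]{DP1}. The main general result of \cite{DP2} is the extension theorem \cite[Thm.~2.4]{DP2}: if $0\to J\to A\to B\to 0$ is an exact sequence of separable nuclear $C^*$-algebras with $J$ and $B$ connective, then $A$ is connective too.

We know of two earlier routes to this theorem. Both rest on substantial results.

(i) The proof in \cite{DP2} tensors the extension with $\mathcal{O}_2\otimes\K$ and adds an absorbing trivial extension. The sum splits by the KK-contractibility of $\mathcal{O}_2$ and Kasparov's theory of extensions \cite{Kas2}. The split case is then imported from \cite[Thm.~3.3]{DP1}.

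(ii) Gabe \cite{Gabe} proved that a separable exact $C^*$-algebra is connective precisely when its primitive spectrum has no nonempty compact open subset. This condition passes to extensions. His proof combines the ideal-related $\mathcal{O}_2$-embedding theorem, R\o rdam's purely infinite ASH-algebra and the theory of continuous lattices.

In this paper we derive the extension theorem directly from the definition (Thm.~\ref{thm:main}). Apart from the Hahn-Banach theorem, we use only the textbook facts on completely positive maps listed in Sec.~\ref{sec:background}. Moreover, $J$ and $A$ need not be nuclear or even exact. To our knowledge, the non-exact case is new.

The idea is the following. Since $B$ is nuclear and connective, it has a null-homotopic approximate representation $\sigma$ which approximately contains a copy of $\id_B$ (Lem.~\ref{lem:containment}). The infinite repeat of $\sigma$ contains infinitely many such copies. We shift them by one step and put $\id_A$ in the vacant place. Modulo $J$ almost nothing has changed, so we obtain an approximate embedding of $A$ whose values are a matrix over $J$ plus the infinite repeat of $\sigma$ (Prop.~\ref{prop:embedding}). It remains to contract first $J$ and then $\sigma$.

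The ingredients have well-known origins. The shift is the Eilenberg swindle from the proof of Voiculescu's theorem \cite{Voi,Arv}. Lemma~\ref{lem:containment} adapts to approximate representations a step in Kasparov's generalization of that theorem \cite{Kas1}. The closest precedent for Proposition~\ref{prop:embedding} is due to Brown and Dadarlat \cite[Prop.~2.5]{BD}. They use Kasparov's theorem to embed an extension with vanishing $\mathrm{Ext}$-class into an algebra of the form $J\otimes\K+1\otimes\rho(B)$. Our observation is that no $\mathrm{Ext}$-theory is needed if one replaces $\K$ by all bounded operators and asks only for an approximate embedding, and that this is enough for connectivity.

\section{Connective $C^*$-algebras}

\subsection{Definitions and background}\label{sec:background}

Let $\HH$ be a separable infinite dimensional Hilbert space. Finite direct sums and tensor products of such spaces are identified with $\HH$ when convenient. We write $\otimes$ for the minimal tensor product, $\odot$ for the algebraic one, and $CL(\HH)=C_0([0,1),L(\HH))$. The algebra obtained by adjoining a new unit to $A$ is denoted by $A^+$, and \emph{cpc} stands for completely positive and contractive.

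\begin{definition}[{\cite[Def.~2.1]{DP2}}]\label{def:connective}
A separable $C^*$-algebra $A$ is \emph{connective} if there are cpc maps $\varphi_n\colon A\to CL(\HH)$ that induce an injective $*$-homomorphism
\[
\Phi\colon A\to \prod_n CL(\HH)\Big/\bigoplus_n CL(\HH).
\]
\end{definition}

We use the following standard facts, see \cite[Ch.~1--3]{BO}.
\begin{enumerate}[a)]
\item A cpc map $\theta\colon A\to L(\HH)$ satisfies the Schwarz inequality $\theta(a)^*\theta(a)\le\theta(a^*a)$. Its unital extension $\theta^+(a+\lambda 1)=\theta(a)+\lambda 1$ is cpc, and so is $\theta^+\otimes\id_D$ for any $C^*$-algebra $D$.
\item If $B$ is nuclear, then $\id_{B^+}$ is a point-norm limit of compositions of completely positive maps $B^+\to M_k(\C)\to B^+$.
\end{enumerate}

An element $v=\sum_i a_i\otimes\xi_i$ of $A^+\odot\HH$ is viewed as a finite column with entries in $A^+$. Thus $v^*v\in A^+$ and $vv^*\in A^+\odot L(\HH)$, and for $y\in L(\HH)$ we have
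\[
v^*(1\otimes y)v=\sum_{i,j}\langle y\xi_j,\xi_i\rangle\, a_i^*a_j .
\]

\subsection{A local characterization of connectivity}

Let $F\subset A$ be finite and let $\ep>0$. A map $\theta$ on $A$ is \emph{$(F,\ep)$-multiplicative} if $\|\theta(ab)-\theta(a)\theta(b)\|\le\ep$ for all $a,b\in F$. Let $\NN_A(F,\ep)$ be the set of maps $\theta\colon A\to L(\HH)$ for which there is a point-norm continuous path $(\theta_t)_{t\in[0,1]}$ of $(F,\ep)$-multiplicative cpc maps with $\theta_0=\theta$ and $\theta_1=0$. This set is closed under finite direct sums. The next statement is a variant of the reformulations of the definition in \cite[Sec.~2]{DP1}.

\begin{proposition}\label{prop:local}
For a separable $C^*$-algebra $A$ the following are equivalent.
\begin{enumerate}[(i)]
\item $A$ is connective.
\item For every finite $F\subset A$, every $\ep>0$ and every Hilbert space $K$,
\[
\|x\|=\sup_{\theta\in\NN_A(F,\ep)}\|(\theta^+\otimes\id)(x)\|,\qquad x\in A^+\otimes L(K).
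\]
\item For every finite subset $F$ of the unit ball of $A$, every $a\in F$ and every $\ep>0$, there is $\theta\in\NN_A(F,\ep)$ with $\|\theta(a)\|\ge\|a\|-\ep$.
\end{enumerate}
\end{proposition}

\begin{proof}
$(i)\Rightarrow(ii)$. Compressing by finite rank projections, we may assume that $K$ is finite dimensional. Let $\varphi_n$ be as in Definition~\ref{def:connective} and put $\varphi_{n,t}(a)=\varphi_n(a)(t)$. The unital maps $\varphi_n^+\colon A^+\to C([0,1],L(\HH))$ induce a $*$-homomorphism into the corresponding sequence algebra. It is injective, since $\Phi$ is injective and evaluation at $t=1$ detects the scalar part. Hence it is completely isometric, that is,
\[
\|x\|=\limsup_n\,\sup_t\|(\varphi_{n,t}^+\otimes\id)(x)\|.
\]
For large $n$, all the maps $\varphi_{n,t}$ belong to $\NN_A(F,\ep)$.

$(ii)\Rightarrow(iii)$. Take $K=\C$.

$(iii)\Rightarrow(i)$. Let $(a_n)_n$ list a countable dense subset of the unit ball, with each element repeated infinitely often. Choose $\theta_n\in\NN_A(\{a_1,\dots,a_n\},1/n)$ with $\|\theta_n(a_n)\|\ge\|a_n\|-1/n$. The path from $\theta_n$ to $0$ is a cpc map $\varphi_n\colon A\to CL(\HH)$. The induced map $\Phi$ is multiplicative and norm preserving on the elements $a_n$, hence on all of $A$.
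\end{proof}

\subsection{Approximate representations of nuclear algebras}

Nuclearity enters the proof only through the following lemma.

\begin{lemma}\label{lem:containment}
Let $B$ be a separable nuclear connective $C^*$-algebra, let $E\subset B$ be finite and let $\ep>0$. There are $\sigma\in\NN_B(E,\ep)$ and $r\in B^+\odot\HH$ such that $r^*r=1$ and
\[
\|(1\otimes\sigma(b))\,r-rb\|<\ep,\qquad b\in E.
\]
\end{lemma}

\begin{proof}
Put $\NN=\NN_B(E,\ep)$. We first show that $\id_{B^+}$ is a point-norm limit of maps of the form
\begin{equation}\label{eq:mu}
\mu(b)=r^*(1\otimes\sigma^+(b))\,r,\qquad \sigma\in\NN,\quad r\in B^+\odot\HH .
\end{equation}
By nuclearity it suffices to approximate $\gamma\circ\delta$, where $\delta\colon B^+\to M_k(\C)$ and $\gamma\colon M_k(\C)\to B^+$ are completely positive.

The functionals $x\mapsto\langle(\sigma^+\otimes\id)(x)\xi,\xi\rangle$ on $M_k(B^+)$, with $\sigma\in\NN$ and $\xi\in\HH^k$, form a convex cone. If all of them are nonnegative at a selfadjoint element $x$, then Proposition~\ref{prop:local}(ii) gives $\big\|\,\|x\|1-x\big\|\le\|x\|$, so that $x\ge0$. By the Hahn-Banach theorem, this cone is therefore weak-$*$ dense in the cone of all positive functionals. Approximating the positive functional $[b_{ij}]\mapsto\sum_{i,j}\delta(b_{ij})_{ij}$, we see that $\delta$ is a point-norm limit of maps
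\[
\delta'(b)=\big[\langle\sigma^+(b)\xi_j,\xi_i\rangle\big]_{i,j},\qquad\sigma\in\NN,\quad \xi_1,\dots,\xi_k\in\HH .
\]
The matrix $[\gamma(e_{ij})]$ is positive, so $\gamma(e_{ij})=\sum_{l=1}^k c_{li}^*c_{lj}$ for some $c_{lj}\in B^+$. Setting $r_l=\sum_j c_{lj}\otimes\xi_j$ we get
\[
\gamma(\delta'(b))=\sum_{l=1}^k r_l^*(1\otimes\sigma^+(b))\,r_l .
\]
This has the form \eqref{eq:mu}, with the direct sum of $k$ copies of $\sigma$ in place of $\sigma$. The claim follows.

Take a net of maps \eqref{eq:mu} converging to the identity. Since $r^*r=\mu(1)\to1$, we may replace $r$ by $r(r^*r)^{-1/2}$ and assume that $r^*r=1$. For $b\in B$ and $d=(1\otimes\sigma(b))r-rb$, the Schwarz inequality gives
\[
0\le d^*d\le\mu(b^*b)-\mu(b)^*b-b^*\mu(b)+b^*b .
\]
The right hand side tends to zero in norm along the net.
\end{proof}

\subsection{Extensions of connective $C^*$-algebras}

Fix an exact sequence of separable $C^*$-algebras
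\[
0\longrightarrow J\longrightarrow A\overset{q}{\longrightarrow}B\longrightarrow0
\]
and put $L=L(\HH\otimes\ell^2)$, where $\ell^2=\ell^2(\mathbb{N})$.

\begin{proposition}\label{prop:embedding}
Suppose that $B$ is nuclear and connective. Let $F$ be a finite subset of the unit ball of $A$ and let $\ep>0$. There are $\sigma\in\NN_B(q(F),\ep)$ and an $(F,31\ep)$-multiplicative cpc map $\Lambda\colon A\to J^+\otimes L$ such that
\begin{enumerate}[(i)]
\item $\Lambda(a)-1\otimes\sigma(q(a))\otimes1\in J\odot L$ for all $a\in A$,
\item $\|\Lambda(a)\|\ge\|a\|-10\ep$ for all $a\in F$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $E$ consist of the elements $a$ and $ab$ with $a,b\in F$, together with their adjoints. Apply Lemma~\ref{lem:containment} to $q(E)$ and $\ep$ to obtain $\sigma$ and $r$. Lift $r$ to a finite column $r'$ over $A^+$ of norm at most one, and append the entry $(1-r'^*r')^{1/2}\in J$ in a new coordinate. This gives a lift $v\in A^+\odot\HH$ of $r$ with $v^*v=1$. Put
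\[
s(a)=1\otimes\sigma(q(a)),\qquad \tau(a)=s(a)\otimes1,\qquad d(a)=s(a)v-va .
\]
For $a\in E$, the image of the finite column $d(a)$ modulo $J$ has norm less than $\ep$. Hence $d(a)$ is at distance less than $\ep$ from $J\odot\HH$.

Let $S$ be the unilateral shift on $\ell^2$, let $e=1-SS^*$ and let $p=vv^*$. Then
\[
w=p\otimes S+(1-p)\otimes1\in A^+\odot L
\]
is an isometry with $ww^*=1-p\otimes e$. Define $\Psi\colon A\to A^+\odot L$ by
\[
\Psi(a)=vav^*\otimes e+w\,\tau(a)\,w^* .
\]
This is the orthogonal sum of a copy of $\id_A$ and a copy of $\tau$. So $\Psi$ is cpc, isometric and $(F,\ep)$-multiplicative. Writing $w\tau(a)w^*=[w,\tau(a)]w^*+\tau(a)ww^*$, we find
\begin{align*}
\Psi(a)-\tau(a)&=\big([p,s(a)]\otimes(S-1)\big)w^*-d(a)v^*\otimes e,\\
[p,s(a)]&=v\,d(a^*)^*-d(a)v^* .
\end{align*}
Consequently, for $a\in E$ the element $\Psi(a)-\tau(a)$ is at distance less than $5\ep$ from $J\odot L$.

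Let $u\in J$ be a positive contraction. We identify it with $u\otimes1$, which commutes with the range of $\tau$. Set
\[
\Lambda(a)=u\Psi(a)u+(1-u^2)\tau(a)=\tau(a)+u\big(\Psi(a)-\tau(a)\big)u .
\]
The first expression shows that $\Lambda$ is cpc, and the second one gives (i). If $u$ is taken far enough along an approximate unit of $J$, then the distance estimate above yields $\|\Lambda(a)-\Psi(a)\|<10\ep$ for all $a\in E$. This gives (ii), and shows that $\Lambda$ is $(F,31\ep)$-multiplicative.
\end{proof}

\begin{theorem}\label{thm:main}
Let $0\to J\to A\to B\to0$ be an exact sequence of separable $C^*$-algebras with $B$ nuclear. If both $J$ and $B$ are connective, then so is $A$.
\end{theorem}

\begin{proof}
We verify condition (iii) of Proposition~\ref{prop:local}. Let $F$ be a finite subset of the unit ball of $A$, let $a_0\in F$ and let $\ep>0$. Take $\sigma$ and $\Lambda$ from Proposition~\ref{prop:embedding}.

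Each element of $\Lambda(F)$ is a finite sum of elementary tensors in $J^+\odot L$. Hence there are a finite set $F'\subset J$ and $\ep'>0$ such that $\varphi^+\otimes\id$ is $(\Lambda(F),\ep)$-multiplicative whenever $\varphi\colon J\to L(\HH)$ is an $(F',\ep')$-multiplicative cpc map. Since $J$ is connective, Proposition~\ref{prop:local}(ii) provides $\varphi\in\NN_J(F',\ep')$ with
\[
\|(\varphi^+\otimes\id)(\Lambda(a_0))\|\ge\|a_0\|-11\ep .
\]
Let $(\varphi_t)$ and $(\sigma_t)$ be paths from $\varphi$ and $\sigma$ to zero, as in the definition of $\NN_J(F',\ep')$ and $\NN_B(q(F),\ep)$. The maps
\[
\theta_t=(\varphi_t^+\otimes\id)\circ\Lambda\colon A\to L(\HH\otimes\HH\otimes\ell^2),\qquad t\in[0,1],
\]
form a point-norm continuous path of $(F,32\ep)$-multiplicative cpc maps. Since $\varphi_1=0$, Proposition~\ref{prop:embedding}(i) shows that $\theta_1(a)=1\otimes\sigma(q(a))\otimes1$. We continue the path by the maps $a\mapsto1\otimes\sigma_t(q(a))\otimes1$, which end at zero. Thus $\theta_0\in\NN_A(F,32\ep)$ and $\|\theta_0(a_0)\|\ge\|a_0\|-11\ep$. As $\ep$ was arbitrary, $A$ is connective.
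\end{proof}

Theorem~\ref{thm:main} contains \cite[Thm.~2.4]{DP2}. It also applies to full $C^*$-algebras of nonamenable groups. For a countable discrete group $G$, let $I(G)\subset C^*(G)$ denote the augmentation ideal.

\begin{corollary}
Let $N$ be a normal subgroup of a countable discrete group $G$. Suppose that $G/N$ is amenable and $I(G/N)$ is connective. Then $I(G)$ is connective if and only if the kernel $J$ of $C^*(G)\to C^*(G/N)$ is connective.
\end{corollary}

\begin{proof}
The sequence $0\to J\to I(G)\to I(G/N)\to0$ is exact, and $I(G/N)$ is nuclear by amenability. One implication is therefore Theorem~\ref{thm:main}. The other holds because connectivity passes to subalgebras, by Definition~\ref{def:connective}.
\end{proof}

\begin{thebibliography}{10}

\bibitem{Arv}
W.~Arveson.
Notes on extensions of $C^*$-algebras.
\emph{Duke Math. J.}, 44:329--355, 1977.

\bibitem{BD}
N.~P. Brown and M.~Dadarlat.
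Extensions of quasidiagonal $C^*$-algebras and K-theory.
In \emph{Operator algebras and applications}, Adv. Stud. Pure Math. 38, pages 65--84, 2004. arXiv:math/0008182.

\bibitem{BO}
N.~P. Brown and N.~Ozawa.
\emph{$C^*$-algebras and finite-dimensional approximations}.
Grad. Stud. Math. 88, Amer. Math. Soc., 2008.

\bibitem{DL}
M.~Dadarlat and T.~A. Loring.
K-homology, asymptotic representations, and unsuspended E-theory.
\emph{J. Funct. Anal.}, 126:367--382, 1994.

\bibitem{DP1}
M.~Dadarlat and U.~Pennig.
Deformations of nilpotent groups and homotopy symmetric $C^*$-algebras.
\emph{Math. Ann.}, 367:121--134, 2017. arXiv:1509.07737.

\bibitem{DP2}
M.~Dadarlat and U.~Pennig.
Connective $C^*$-algebras.
\emph{J. Funct. Anal.}, 272:4919--4943, 2017. arXiv:1609.09453.

\bibitem{Gabe}
J.~Gabe.
Traceless AF embeddings and unsuspended $E$-theory.
\emph{Geom. Funct. Anal.}, 30:323--333, 2020. arXiv:1804.08095.

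\bibitem{Kas1}
G.~G. Kasparov.
Hilbert $C^*$-modules: theorems of Stinespring and Voiculescu.
\emph{J. Operator Theory}, 4:133--150, 1980.

\bibitem{Kas2}
G.~G. Kasparov.
The operator $K$-functor and extensions of $C^*$-algebras.
\emph{Math. USSR-Izv.}, 16:513--572, 1981.

\bibitem{Voi}
D.~Voiculescu.
A non-commutative Weyl-von Neumann theorem.
\emph{Rev. Roumaine Math. Pures Appl.}, 21:97--113, 1976.

\end{thebibliography}

\end{document}
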